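\documentclass[11pt,letterpaper]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\ZPP}{\mathsf{ZPP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}

\title{A Short Proof of Tight Approximation Hardness for\\ Single-Source Directed \emph{k}-Edge-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-connected directed Steiner tree problem ($k$-DST) asks for a cheapest subgraph of a directed graph that carries $k$ disjoint paths from a root to each vertex of a terminal set $T$. Serving the terminals separately gives approximation ratio $|T|$. Liao, Chen, Laekhanukit and Zhang [ICALP'22] proved a lower bound of $\Omega(|T|/\log|T|)$ assuming $\NP\neq\ZPP$. We give a simpler proof, which also yields the exact threshold.
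\begin{itemize}
\item For every fixed $|T|\ge 2$ and $\eps>0$, approximating $k$-DST within $|T|-\eps$ is $\NP$-hard. The reduction is deterministic and starts from ordinary label cover. Its analysis consists of one explicit cut and one averaging argument.
\item The same threshold holds for two undirected relatives, the single-source $k$-vertex-connected Steiner tree and the $k$-edge-connected group Steiner tree problems.
\end{itemize}
\end{abstract}

\section{Introduction}
\label{sec:intro}

A network that broadcasts from one source should keep reaching its clients when a few connections fail. The \emph{$k$-connected directed Steiner tree} problem ($k$-DST) models the design of such a network. Its input is a directed graph with arc costs, a root $r$, a terminal set $T$ and an integer $k$, and the task is to buy a cheapest set of arcs containing $k$ arc-disjoint paths from $r$ to each terminal. For a single terminal this is a minimum-cost flow problem, so the union of $|T|$ optimal flows is a $|T|$-approximation.

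The main theorem of Liao, Chen, Laekhanukit and Zhang~\cite{LCLZ22} says that little more is possible: for $k>|T|$, the problem is hard to approximate within $\Omega(|T|/\log|T|)$ unless $\NP=\ZPP$. Their proof begins with Manurangsi's hardness result for minimum label cover of small degree~\cite{Man19}, which rests on random sparsification. It then splits the constraint graph into matchings and analyzes four kinds of paths into each terminal. We avoid these steps and obtain a stronger statement.

\begin{theorem}\label{thm:main}
For every integer $q\ge2$ and every $0<\eps<1$, it is $\NP$-hard to approximate $k$-DST within a factor of $q-\eps$ on instances with $|T|=q$, $k>|T|$ and costs in $\{0,1\}$. This holds both for arc-disjoint and for internally vertex-disjoint paths.
\end{theorem}

As in~\cite{LCLZ22,Man19}, the gap is an arbitrarily large constant, and $k$ grows with the input. Since $\NP\ne\ZPP$ implies $\PP\ne\NP$, Theorem~\ref{thm:main} contains the main theorem of~\cite{LCLZ22}. It also excludes an $o(|T|)$-approximation in time $g(|T|)\cdot\poly(n)$, for any function $g$, unless $\PP=\NP$ (unless $\NP\subseteq\BPP$ for randomized algorithms). In~\cite{LCLZ22} this conclusion needed the Strongish Planted Clique Hypothesis (SPCH) of~\cite{MRS21}. The bounds of~\cite{LCLZ22} in terms of $k$ come from a separate reduction and are not treated here.

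\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
Lower bound (this paper) & Lower bound~\cite{LCLZ22} & Upper bound\\ \hline
$|T|-\eps$, if $\PP\ne\NP$ & $\Omega(|T|/\log|T|)$, if $\NP\neq\ZPP$ & $|T|$\\
 & $\Omega(|T|)$, under SPCH &
\end{tabular}
\caption{Approximability of $k$-DST in terms of the number of terminals.}
\end{table}

Liao et al.\ also treat two undirected problems, the \emph{single-source $k$-vertex-connected Steiner tree} problem ($k$-ST) and the \emph{$k$-edge-connected group Steiner tree} problem ($k$-GST). Small changes to our gadget give tight bounds for both.

\begin{theorem}\label{thm:st}
For every integer $q\ge2$ and every $0<\eps<1$, it is $\NP$-hard to approximate $k$-ST within a factor of $q-\eps$ on instances with $q$ terminals and $k>q$.
\end{theorem}

\begin{theorem}\label{thm:gst}
For every integer $q\ge2$ and every $0<\eps<1$, it is $\NP$-hard to approximate $k$-GST within a factor of $q-\eps$ on instances with $q$ groups and $k>q$.
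\end{theorem}

\paragraph*{Related work.}
For $k=1$, the problem admits ratio $|T|^{\eps}$~\cite{CCC99} and is solvable in polynomial time when $|T|$ is fixed (see, e.g.,~\cite{FR06}). For general $k$, Cheriyan, Laekhanukit, Naves and Vetta~\cite{CLNV14} showed that two terminals already make it APX-hard. Laekhanukit~\cite{Lae14} proved hardness $|T|^{1/4-\eps}$, and the result of Manurangsi~\cite{Man19} raised the exponent to $1/2$, up to logarithmic factors.

Our proof combines two known ideas. The first is due to Khodaverdian, Weitz, Wu and Yosef~\cite{KWWY16}. They proved $(q-\eps)$-hardness for the \emph{temporal} Steiner network problem, in which each of $q$ demands may use only its own subset of the edges; see~\cite{KMMV25} for a related problem on colored paths. In their reduction each demand traces a labeling through unit-cost edges shared with the other demands, and the gap comes from Feige's multi-prover system~\cite{Fei98}. Our base construction is a compact version of theirs, and Claim~\ref{clm:overlap} is the usual argument that no two provers can agree often. We prove both parts in full.

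The second idea is \emph{padding}: raise the connectivity requirement and add free paths that occupy unwanted routes. It goes back to Kortsarz, Krauthgamer and Lee~\cite{KKL04} and was developed for rooted problems in~\cite{CLNV14,Lae14,LCLZ22}. In particular, blocking a subdivided arc by joining it to a terminal is a device used in~\cite{LCLZ22}. Our contribution is the observation that padding can give every terminal a private set of arcs without adding terminals, and that a single cut certifies this.

\paragraph*{Organization.}
Section~\ref{sec:prelim} states the one external theorem that we use, and Section~\ref{sec:overview} explains the idea. Section~\ref{sec:terminals} contains the whole proof of Theorem~\ref{thm:main}. The extensions to $k$-GST and $k$-ST are in Section~\ref{sec:gst} and Appendix~\ref{sec:st}.

\section{Preliminaries}
\label{sec:prelim}

Graphs may have parallel arcs or edges. We write $[q]=\{1,\dots,q\}$. A subgraph is \emph{feasible} if it meets the connectivity requirement of the instance at hand.

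\paragraph*{Label Cover.}
An instance consists of a bipartite graph $(\cU,\cV,\cE)$, an alphabet $\Sigma$, and a map $\pi_{uv}:\Sigma\to\Sigma$ for each edge $(u,v)$, where $u\in\cU$ and $v\in\cV$. A labeling $\sigma:\cU\cup\cV\to\Sigma$ \emph{satisfies} $(u,v)$ if $\pi_{uv}(\sigma(u))=\sigma(v)$. The \emph{value} of the instance is the largest fraction of edges satisfied by one labeling. We use the standard consequence of the PCP and parallel repetition theorems; see~\cite[Section~2]{Fei98} for the version with equal degrees.

\begin{theorem}[\cite{AS98,ALM98,Raz98}]\label{thm:lc}
For every $\delta>0$ there is a finite alphabet $\Sigma$ for which the following is $\NP$-hard. Given a label cover instance over $\Sigma$ in which all vertices of $\cV$ have the same degree $D\geq1$, distinguish value $1$ from value at most $\delta$.
\end{theorem}

We need no bound on $D$ or $|\Sigma|$ in terms of $\delta$.

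\section{Overview of the Reduction}
\label{sec:overview}

In~\cite{LCLZ22}, a terminal checks one matching of the constraint graph. The number of terminals is therefore the degree of that graph, which is why a sparse instance is needed. Here each terminal instead picks \emph{an entire labeling of $\cU$}, and the degree plays no role.

\paragraph*{Colored Paths.}
We build a graph with shared unit-cost arcs and with free arcs of $q$ colors. A path from the root to the $i$-th terminal that uses only color $i$ spells out a labeling and buys exactly $N$ unit-cost arcs. If the label cover instance has value $1$, all $q$ paths can buy the same arcs. If its value is small, any two of the paths are almost disjoint, so together they cost almost $qN$.

\paragraph*{Padding Arcs.}
To enforce the colors, we give every terminal one free path for each colored arc, and we require one path more than that. The free paths of the $i$-th terminal occupy all arcs of the other colors and none of color $i$. The extra path must then have color $i$.

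\section{Inapproximability in Terms of the Number of Terminals}
\label{sec:terminals}

Fix $q$ and $\eps$, and take an instance from Theorem~\ref{thm:lc} with $\delta=\eps/q^2$.

\paragraph*{Base Construction.}
A \emph{star} is a tuple $(v;u_1,\dots,u_q)$ in which $v\in\cV$ and $u_1,\dots,u_q$ are neighbors of $v$, not necessarily distinct. We call $u_i$ its $i$-th \emph{leaf}. There are $N=|\cV|D^q$ stars. A \emph{choice} for this star is a tuple $x\in\Sigma^q$ with
\[
\pi_{u_1v}(x_1)=\pi_{u_2v}(x_2)=\dots=\pi_{u_qv}(x_q).
\]
Choices for different stars are regarded as different objects. The base graph $B$ has a root $r$, terminals $t_1,\dots,t_q$, and the following arcs.
\begin{enumerate}
\item For each choice $x$, create two vertices and an arc $x^-\to x^+$ of cost one. We identify $x$ with this arc.
\item For each $i\in[q]$, list the stars so that those with the same $i$-th leaf are consecutive. Add the following new zero-cost arcs, called \emph{links of color $i$}:
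\begin{itemize}
\item $r\to x^-$ for each choice $x$ for the first star;
\item $x^+\to y^-$ for each choice $x$ for a star and each choice $y$ for the next star, unless the two stars have the same $i$-th leaf and $x_i\ne y_i$;
\item $x^+\to t_i$ for each choice $x$ for the last star.
\end{itemize}
\end{enumerate}

An \emph{$i$-path} is an $(r,t_i)$-path in $B$ whose links all have color $i$. It runs down the $i$-th list and takes one choice for each star. The only restriction is that the $i$-th entry stays constant among stars with the same $i$-th leaf. Hence the sets of choices taken by $i$-paths are exactly the \emph{$i$-selections}: the sets that consist of one choice $x$ for each star $(v;u_1,\dots,u_q)$, where $x_i=f(u_i)$ for a single function $f:\cU\to\Sigma$.

\paragraph*{Final Construction.}
Let $L$ be the number of links, and set $k=L+1$. To obtain the graph $G$, replace each link $e=(z,z')$, say of color $i$, by a path $z\to w_e\to w'_e\to z'$. Then add a vertex $p_e$ and the arcs
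\[
r\to p_e,\qquad p_e\to w_e,\qquad p_e\to t_i,\qquad w'_e\to t_j\ \text{ for all } j\ne i
\]
(see Figure~\ref{fig:gadget}). All these arcs have cost zero. No arc leaves a terminal.

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=stealth,thick]
\node (z) at (0,0) {$z$};
\node (w) at (2,0) {$w_e$};
\node (ww) at (4,0) {$w'_e$};
\node (zz) at (6,0) {$z'$};
\node (r) at (0,1.2) {$r$};
\node (p) at (2,1.2) {$p_e$};
\node (ti) at (4,1.2) {$t_i$};
\node (tj) at (4,-1.2) {$t_j\ (j\neq i)$};
\draw[->] (z)--(w);
\draw[->] (w)--(ww);
\draw[->] (ww)--(zz);
\draw[->,dashed] (r)--(p);
\draw[->,dashed] (p)--(w);
\draw[->,dashed] (p)--(ti);
\draw[->,dashed] (ww)--(tj);
\end{tikzpicture}
\caption{The gadget for a link $e=(z,z')$ of color $i$, with the added arcs dashed.}
\label{fig:gadget}
\end{figure}

\paragraph*{Completeness.}
Suppose that $\sigma$ satisfies every edge. For each star, $(\sigma(u_1),\dots,\sigma(u_q))$ is a choice, because all its entries project to $\sigma(v)$. Let $H$ consist of these $N$ choices and all zero-cost arcs, so that $H$ has cost $N$.

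Fix $i\in[q]$. The $N$ choices form an $i$-selection, so $H$ contains a subdivided $i$-path. In addition, every link $e$ supplies a \emph{padding path} to $t_i$:
\[
r\to p_e\to t_i\quad\text{if $e$ has color $i$},\qquad\qquad
r\to p_e\to w_e\to w'_e\to t_i\quad\text{otherwise}.
\]
These $L+1=k$ paths share no arc and no internal vertex. Thus $H$ is feasible in both versions of the problem.

\paragraph*{Soundness.}
Let $H$ be feasible in either version. Then it has $k$ arc-disjoint paths to each terminal.

\begin{claim}\label{clm:cut}
For every $i\in[q]$, the subgraph $H$ contains an $i$-selection.
\end{claim}

\begin{proof}
Delete the arc $r\to p_e$ for each link $e$ of color $i$, and the arc $w_e\to w'_e$ for each link $e$ of another color. Only $k-1$ arcs are deleted, so some $(r,t_i)$-path $Q$ in $H$ survives. It visits no other terminal, since terminals have no outgoing arcs.

If $e$ has color $i$, then $Q$ misses $p_e$, whose only incoming arc is gone. If $e$ has another color, then $Q$ misses $w_e$ and $w'_e$, because the deleted arc was the only one leaving $w_e$ and the only one entering $w'_e$. It then misses $p_e$ as well, since $p_e$ leads only to $w_e$ and to another terminal. So $Q$ uses only choices and subdivided links of color $i$. It is a subdivided $i$-path, and its choices form an $i$-selection.
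\end{proof}

\begin{claim}\label{clm:overlap}
Suppose that the label cover instance has value at most $\delta$, and let $P_i$ be an $i$-selection for each $i\in[q]$. Then $|P_1\cup\dots\cup P_q|>(q-\eps)N$.
\end{claim}

\begin{proof}
Let $f_i:\cU\to\Sigma$ be the function behind $P_i$, and fix $i\ne j$. If $P_i$ and $P_j$ take the same choice for a star $(v;u_1,\dots,u_q)$, then
\begin{equation}\label{eq:agree}
\pi_{u_iv}(f_i(u_i))=\pi_{u_jv}(f_j(u_j)).
\end{equation}
Label $\cU$ by $f_i$, and give each $v\in\cV$ a label that satisfies the largest possible fraction $\alpha_v$ of its edges. The vertices of $\cV$ have equal degrees, so the average of $\alpha_v$ is at most $\delta$.

Now draw a star uniformly at random. Given $v$ and $u_j$, the right side of~\eqref{eq:agree} is a fixed label, while $u_i$ is still a uniform neighbor of $v$. So~\eqref{eq:agree} holds with conditional probability at most $\alpha_v$. Averaging over $v$ gives $|P_i\cap P_j|\le\delta N$. Therefore
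\[
|P_1\cup\dots\cup P_q|\;\ge\;\sum_i|P_i|-\sum_{i<j}|P_i\cap P_j|\;\ge\; qN-\binom q2\delta N\;>\;(q-\eps)N.\qedhere
\]
\end{proof}

\paragraph*{Hardness Gap.}
There are at most $N|\Sigma|^q$ choices, and $N\le|\cV||\cU|^q$, so for fixed $q$ and $\eps$ the reduction takes polynomial time. If the label cover instance has value $1$, there is a feasible subgraph of cost $N$. If it has value at most $\delta$, Claims~\ref{clm:cut} and~\ref{clm:overlap} show that every feasible subgraph costs more than $(q-\eps)N$.

We may assume that $G$ itself is feasible: this can be tested by maximum flow, and a failure shows that the value is not $1$. Then there is a link of every color, so $k>q$. A $(q-\eps)$-approximation algorithm for such instances would distinguish the two cases of Theorem~\ref{thm:lc}. This proves Theorem~\ref{thm:main}.\qed

\section{Inapproximability for $k$-GST}
\label{sec:gst}

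In $k$-GST the graph is undirected, and we are given a root $r$ and groups of vertices $T_1,\dots,T_q$ not containing $r$. A feasible subgraph has, for each $i$, $k$ edge-disjoint paths that start at $r$ and end in $T_i$. We first check that the base graph can do without its directions.

\begin{claim}\label{clm:undirected}
Regard $B$ as undirected. If all links on an $(r,t_i)$-path have color $i$, then the choices on this path include an $i$-selection.
\end{claim}

\begin{proof}
Arrange the vertices in levels: first $r$; then, for each star in the $i$-th list, a level of its vertices $x^-$ and a level of its vertices $x^+$; and finally $t_i$. Every edge of the path joins consecutive levels. The stars with $i$-th leaf $u$ occupy an interval of levels, and some subpath goes from the first to the last level of this interval without leaving it. This subpath uses a choice for each of these stars, and the $i$-th entry never changes along it. Call that entry $f(u)$, and keep one such choice for each star. Doing so for every $u$ gives an $i$-selection.
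\end{proof}

\paragraph*{Reduction.}
Regard $B$ as undirected, and subdivide each link $e$ by a vertex $w_e$. For each end $z$ of $e$, attach a new pendant vertex $p_{e,z}$ to $z$ and, unless $z=r$, add a new edge $(r,z)$. Only choices have nonzero cost. The requirement is $2L+1$, and the groups are
\[
T_i=\{t_i\}\cup\{p_{e,z}: e\text{ has color }i\}\cup\{w_e: e\text{ has another color}\}.
\]

\paragraph*{Completeness.}
Buy the same $N$ choices as before and all zero-cost edges, and fix $i$. Each of the $2L$ pairs $(e,z)$ supplies the path $(r,z,p_{e,z})$ if $e$ has color $i$, and the path $(r,z,w_e)$ otherwise. When $z=r$ we skip the first step. Together with the subdivided $i$-path, these are $2L+1$ edge-disjoint paths to $T_i$.

\paragraph*{Soundness.}
Let $H$ be feasible, and fix $i$. Let $R$ be the set of vertices reachable from $r$ in the undirected graph $B$ through links of color $i$ and choices in $H$. Suppose that $t_i\notin R$, and put
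\[
S=R\cup\{w_e: e\text{ has color $i$ and its ends are in }R\}\cup\{p_{e,z}: e\text{ has another color and }z\in R\}.
\]
Then $S$ contains $r$ and is disjoint from $T_i$, and no choice in $H$ leaves $S$. Every zero-cost edge is one of the edges $(r,z)$, $(z,w_e)$, $(z,p_{e,z})$ of some pair $(e,z)$, and exactly one edge of each pair leaves $S$. That edge is $(r,z)$ if $z\notin R$. If $z\in R$, it is $(z,p_{e,z})$ when $e$ has color $i$, and $(z,w_e)$ otherwise. So at most $2L$ edges of $H$ leave $S$, contradicting feasibility. Hence $t_i\in R$, and $H$ contains an $i$-selection by Claim~\ref{clm:undirected}.

\paragraph*{Hardness Gap.}
By Claim~\ref{clm:overlap}, the gap is again $N$ versus more than $(q-\eps)N$. As before we may assume that the instance is feasible, and then $2L+1>q$. This proves Theorem~\ref{thm:gst}.\qed

\appendix
\section{Inapproximability for $k$-ST}
\label{sec:st}

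In $k$-ST the graph is undirected, and a feasible subgraph has $k$ internally vertex-disjoint paths from the root to each terminal.

\paragraph*{Reduction.}
Take the graph $G$ of Section~\ref{sec:terminals}, contract each arc $w_e\to w'_e$ into a vertex $w_e$, and forget all directions. Add a zero-cost clique on $\{r,t_1,\dots,t_q\}$. The requirement is $L+q+1$.

\paragraph*{Completeness.}
Buy the same $N$ choices as before and all zero-cost edges. The $L+1$ paths to $t_i$ from Section~\ref{sec:terminals} remain internally vertex-disjoint, and they avoid the other terminals. The clique supplies $q$ more paths, namely the edge $(r,t_i)$ and the paths $(r,t_j,t_i)$ for $j\ne i$.

\paragraph*{Soundness.}
Let $H$ be feasible, and fix $i$. Delete the edge $(r,t_i)$, the $q-1$ other terminals, the vertex $p_e$ for each link of color $i$, and the vertex $w_e$ for each link of another color. Each of these $L+q$ objects lies on at most one of the $L+q+1$ paths to $t_i$, so one path survives. Every remaining $p_e$ is now adjacent only to $r$, and every remaining $w_e$ only to the two ends of $e$. The surviving path therefore uses only choices and subdivided links of color $i$. By Claim~\ref{clm:undirected}, $H$ contains an $i$-selection.

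\paragraph*{Hardness Gap.}
Claim~\ref{clm:overlap} gives the gap $N$ versus more than $(q-\eps)N$, and the requirement exceeds $q$. Infeasible instances are discarded as before. This proves Theorem~\ref{thm:st}.\qed

\end{document}
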